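\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=36mm,bottom=36mm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of optimal $W^{1,p}$ rates]{Optimal $W^{1,p}$ rates for elliptic homogenization in nondivergence-form: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sprekeler and Tran on optimal $W^{1,p}$ rates, $1<p<\infty$, in the periodic homogenization of the Dirichlet problem for $-A(x/\eps):D^2u^\eps=f$. It uses neither the uniform estimates of Avellaneda and Lin, nor a reduction to divergence-form, nor boundary correctors. The maximum principle bounds the remainder of a single two-scale expansion. A barrier and a Caccioppoli inequality then bound its gradient in $L^\infty$ and in weak $L^1$, which gives all exponents $p$ at once. We also show that the error $u^\eps-u$ has exact order $\eps$ in $W^{1,p}$ unless it vanishes identically.
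\end{abstract}

\maketitle

\section{Introduction}

This note concerns gradient estimates for the error in the periodic homogenization of the Dirichlet problem
\begin{align}\label{ueps}
\left\{\begin{aligned}L_\eps u^\eps:=-A\left(\frac{\cdot}{\eps}\right):D^2u^\eps&=f&&\text{in }\Omega,\\ u^\eps&=0&&\text{on }\partial\Omega,\end{aligned}\right.
\end{align}
where $\Omega\subset\R^n$ is a bounded smooth domain, $\eps>0$ is small, and
\begin{align}\label{ass}
A\in C^{0,\alpha}(\T^n;\calS^n_+)\ \text{ with }\alpha\in(0,1],\qquad f\in W^{3,q}(\Omega)\ \text{ with }q>n.
\end{align}
We write $\T^n=\R^n/\Z^n$ and $Y=[0,1]^n$, and $\calS^n_+$ stands for the symmetric positive definite matrices. Repeated indices are summed from $1$ to $n$.

The limit problem is described by the invariant measure $r$, the positive periodic solution of $D^2:(rA)=0$ with $\int_Yr=1$. With $\bar A:=\int_YAr$, the functions $u^\eps$ converge uniformly to the solution of
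\begin{align}\label{u}
-\bar A:D^2u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega;
\end{align}
see \cite{AL89,BLP78}. Two more objects enter the expansion of $u^\eps$. The first is the matrix $V=(v^{kl})$ of correctors, which solve
\begin{align}\label{v}
-A:D^2v^{kl}=a_{kl}-\bar a_{kl}\quad\text{in }\T^n,\qquad\int_Yv^{kl}=0.
\end{align}
The second is the solution $z$ of
\begin{align}\label{z}
-\bar A:D^2z=-h\quad\text{in }\Omega,\qquad z=0\quad\text{on }\partial\Omega,
\end{align}
where
\begin{align*}
h:=c_j^{kl}\,\partial^3_{jkl}u,\qquad c_j^{kl}:=\int_Yb^{jkl}r,\qquad b^{jkl}:=Ae_j\cdot\nabla v^{kl}.
\end{align*}

For smoother data, Guo, Tran, Yu \cite{GTY20} used the maximum principle to prove $\|u^\eps-u+2\eps z\|_{L^\infty(\Omega)}=\calO(\eps^2)$. The corresponding result in $W^{1,p}(\Omega)$, Theorem \ref{main} below, is due to Sprekeler, Tran \cite{ST21}. Their proof rests on two deep theorems of Avellaneda and Lin: the $C^{1,\nu}$ estimate for \eqref{ueps} uniform in $\eps$ \cite{AL89}, and the uniform $W^{1,p}$ estimate for divergence-form operators \cite{AL91}. It introduces four auxiliary Dirichlet problems for $L_\eps$. Two of these define boundary correctors, and are rewritten in divergence-form.

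For $p>2$, a second route is pointed out in \cite[Section 4.2]{ST21}: one can interpolate with the $W^{2,p}$ corrector estimate of Capdeboscq, Sprekeler, S\"uli \cite{CSS20}. That estimate depends in turn on uniform $W^{2,p}$ regularity. For related $H^2$ bounds under the Cordes condition we refer to \cite{Spr24}, and for expansions of higher order to \cite{KL16}.

Our aim is to show that none of this uniform regularity theory is needed. We solve no auxiliary problem for $L_\eps$, and we apply regularity estimates for $L_\eps$ only on balls of radius at most $\eps$, where its coefficients do not oscillate.

\subsection{Main results}

We prove the following theorem. Apart from the sharper form of (iii), it is the main theorem of \cite{ST21}, with the same hypotheses.

\begin{theorem}[$W^{1,p}$ estimate and optimal rate]\label{main}
Assume \eqref{ass}, let $u^\eps,u,V,z$ be given by \eqref{ueps} and \eqref{u}--\eqref{z}, and set
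\begin{align*}
E^\eps:=u^\eps-u+2\eps z-\eps^2\,V\left(\frac{\cdot}{\eps}\right):D^2u.
\end{align*}
Then the following hold for every $p\in(1,\infty)$ as $\eps\to0$.
\begin{itemize}
\item[(i)] $\|E^\eps\|_{W^{1,p}(\Omega)}=\calO(\eps^{1+\frac1p})$.
\item[(ii)] $\|u^\eps-u\|_{W^{1,p}(\Omega)}=\calO(\eps)$.
\item[(iii)] The rate in {\rm(ii)} is optimal: either $u^\eps=u$ for all $\eps>0$, or the quotient $\eps^{-1}\|\nabla u^\eps-\nabla u\|_{L^p(\Omega)}$ has a positive limit. For every nonconstant $A$, the second case occurs for some $f\in C_c^\infty(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}[Endpoint estimates]\label{endpoints}
The proof also gives
\begin{align*}
\|E^\eps\|_{L^\infty(\Omega)}=\calO(\eps^2),\qquad\|E^\eps\|_{W^{1,\infty}(\Omega)}=\calO(\eps),\qquad\|E^\eps\|_{W^{1,1}(\Omega)}=\calO(\eps^2\lvert\log\eps\rvert),
\end{align*}
and it gives {\rm(ii)} for $p=\infty$.
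\end{remark}

The proof is built on two gradient bounds, in both of which $A$ and $q$ are as in \eqref{ass}. The first one does not use the periodic structure.

\begin{lemma}[$L^\infty$ gradient bound]\label{lip}
There are $\eps_0,C>0$, depending only on $\Omega$, $A$ and $q$, with the following property. If $\eps\in(0,\eps_0)$ and $\psi\in W^{2,q}(\Omega)$ vanishes on $\partial\Omega$, then
\begin{align*}
\|\nabla\psi\|_{L^\infty(\Omega)}\le C\eps\left(\eps^{-2}\|\psi\|_{L^\infty(\Omega)}+\|L_\eps\psi\|_{L^\infty(\Omega)}\right).
\end{align*}
\end{lemma}

The second one is the key to the argument. It imposes no boundary condition, and this is why boundary correctors can be dispensed with.

\begin{lemma}[Weak $L^1$ gradient bound]\label{weak}
There is $C>0$, depending only on $\Omega$ and $A$, such that for all $\eps,s>0$ and all $w\in W^{2,q}(\Omega)$,
\begin{align*}
\left|\{x\in\Omega:|\nabla w(x)|>s\}\right|\le\frac Cs\left(\|w\|_{L^\infty(\Omega)}+\|L_\eps w\|_{L^1(\Omega)}\right).
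\end{align*}
\end{lemma}

For the remainder $w$ of the two-scale expansion, divided by $\eps^2$, the lemmata show that $\nabla w$ is $\calO(\eps^{-1})$ in $L^\infty$ and $\calO(1)$ in weak $L^1$. Hence it is $\calO(\eps^{\frac1p-1})$ in $L^p$, which is the rate in (i).

The individual ingredients have well-known sources. Our expansion merges the successive comparison functions of \cite{GTY20}, also used in \cite{ST21}, into one. Lemma \ref{lip} is a variable-coefficient form of a standard interpolation inequality; for the Laplacian see \cite[Lemmas A.1 and A.2]{BBH93}. Obtaining energy estimates by integrating $A:D^2(w^2)$ against an adjoint solution is a familiar device; see e.g., \cite{EK93} and \cite[Section 3]{SZ25}. So is balancing an interior estimate against the volume of a boundary layer; see \cite{AA99,KLS14} for divergence-form homogenization. What we add is the observation that these tools, combined through the weak $L^1$ bound, yield the whole theorem.

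\subsection{Structure of the paper}

Section \ref{sec:classical} lists the classical facts that we use. Lemmata \ref{lip} and \ref{weak} are proved in Sections \ref{sec:lip} and \ref{sec:weak}, and parts (i) and (ii) of Theorem \ref{main} in Section \ref{sec:thm}. Part (iii) is the subject of Section \ref{sec:opt}. Section \ref{sec:concl} contains two extensions and a closing comment.

\section{Proofs of the main results}

By decreasing $\alpha$ and $q$, we may suppose that $\alpha<1$ and $n<q<\infty$. We fix $\lambda\in(0,1]$ with $A\ge\lambda I$. For a periodic function $\phi$ we write $\phi_\eps:=\phi(\cdot/\eps)$. Constants $C$ never depend on $\eps$.

\subsection{Classical estimates}\label{sec:classical}

\subsubsection*{Dirichlet problems}
Problem \eqref{ueps} has a unique solution $u^\eps\in W^{2,q}(\Omega)\subset C^1(\bar\Omega)$ by \cite[Theorem 9.15]{GT01}. For the constant-coefficient problems \eqref{u} and \eqref{z}, a right-hand side in $W^{m,q}(\Omega)$ gives a solution in $W^{m+2,q}(\Omega)$ by \cite[Theorem 9.19]{GT01}. Therefore
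\begin{align}\label{reg}
u\in W^{5,q}(\Omega)\subset C^4(\bar\Omega),\qquad z\in W^{4,q}(\Omega)\subset C^3(\bar\Omega).
\end{align}

\subsubsection*{Maximum principle}
Let $\omega\subset\Omega$ be open and $w\in W^{2,q}(\omega)\cap C(\bar\omega)$. The Alexandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT01} states that
\begin{align}\label{abp}
\sup_\omega w\le\sup_{\partial\omega}w^++C\|(L_\eps w)^+\|_{L^n(\omega)},
\end{align}
where $C$ depends only on $n$, $\lambda$ and the diameter of $\Omega$.

\subsubsection*{Interior estimate}
If $M\in C^{0,\alpha}(\bar B_1;\calS^n_+)$, $M\ge\lambda I$ and $w\in W^{2,q}(B_1)$, then \cite[Theorem 9.11]{GT01} and Morrey's inequality give
\begin{align*}
|\nabla w(0)|\le C\left(\|w\|_{L^\infty(B_1)}+\|M:D^2w\|_{L^\infty(B_1)}\right),
\end{align*}
with $C$ depending only on $n,q,\lambda,\alpha$ and a bound for $\|M\|_{C^{0,\alpha}}$. For $\rho\le\eps$, the $C^{0,\alpha}$ norm of $M(y)=A((x+\rho y)/\eps)$ is at most that of $A$. By scaling, if $w\in W^{2,q}(\Omega)$, $B_\rho(x)\subset\Omega$ and $\rho\le\eps$, then
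\begin{align}\label{int}
|\nabla w(x)|\le C\left(\rho^{-1}\|w\|_{L^\infty(B_\rho(x))}+\rho\|L_\eps w\|_{L^\infty(B_\rho(x))}\right).
\end{align}

\subsubsection*{Cell problems}
The invariant measure $r$ is continuous and strictly positive, and $\int_YrA:D^2\zeta=0$ for all $\zeta\in C^\infty(\T^n)$. For each $b\in C^{0,\alpha}(\T^n)$, the equation $-A:D^2\chi=b-\int_Ybr$ has a unique solution $\chi\in C^{2,\alpha}(\T^n)$ of mean zero. See \cite{AL89,Sjo73}, or \cite[Section 1]{GST25} for a summary. In particular $v^{kl}\in C^{2,\alpha}(\T^n)$, and there are $\chi^{jkl}\in C^{2,\alpha}(\T^n)$ with
\begin{align}\label{chi}
-A:D^2\chi^{jkl}=b^{jkl}-c_j^{kl}\quad\text{in }\T^n.
\end{align}
Moreover,
\begin{align}\label{adj}
\int_\Omega r_\eps A_\eps:D^2\zeta=0\qquad\text{for all }\zeta\in W^{2,q}(\Omega)\text{ with compact support in }\Omega.
\end{align}
For smooth $\zeta$ this is the equation for $r$ tested with $y\mapsto\sum_{m\in\Z^n}\zeta(\eps(y+m))$, and the general case follows by mollification.

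\subsubsection*{Distance function}
Let $d:=\operatorname{dist}(\cdot,\partial\Omega)$ and $S_t:=\{x\in\Omega:d(x)<t\}$. There is $t_0\in(0,1]$ such that $d$ is of class $C^2$ on the closure of $S_{t_0}$, with $|\nabla d|=1$ there \cite[Lemma 14.16]{GT01}. We also have $|S_t|\le Ct$ for all $t>0$.

\subsection{Proof of Lemma \ref{lip}}\label{sec:lip}

A barrier shows that $\psi$ grows at most linearly away from the boundary. After that, the interior estimate suffices.

\begin{proof}[Proof of Lemma \ref{lip}]
By homogeneity we may assume $|\psi|\le\eps^2$ and $|L_\eps\psi|\le1$. Choose $\eps_0\in(0,t_0)$ with $\eps_0\|A\|_{L^\infty}\|D^2d\|_{L^\infty(S_{t_0})}\le\lambda/2$. In $S_\eps$, the function $\beta:=\lambda^{-1}d\,(2\eps-d)$ satisfies
\begin{align*}
L_\eps\beta=\frac2\lambda\left(A_\eps\nabla d\cdot\nabla d-(\eps-d)A_\eps:D^2d\right)\ge1.
\end{align*}
We have $\beta=0=\psi$ on $\partial\Omega$, and $\beta\ge\eps^2\ge|\psi|$ where $d=\eps$. Applying \eqref{abp} to $\pm\psi-\beta$ in $S_\eps$ gives $|\psi|\le\beta$ there. Since $|\psi|\le\eps^2$ elsewhere,
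\begin{align*}
|\psi|\le2\lambda^{-1}\eps\min\{d,\eps\}\quad\text{in }\Omega.
\end{align*}
Given $x\in\Omega$, let $\rho:=\min\{d(x),\eps\}$. Then $B_\rho(x)\subset\Omega$, and $\min\{d,\eps\}\le2\rho$ on this ball. Hence \eqref{int} yields $|\nabla\psi(x)|\le C(\eps+\rho)\le C\eps$.
\end{proof}

\subsection{Proof of Lemma \ref{weak}}\label{sec:weak}

We bound the energy outside a boundary layer of width $t$, and then take $t=1/s$.

\begin{proof}[Proof of Lemma \ref{weak}]
By homogeneity we may assume $|w|\le1$ and $\|L_\eps w\|_{L^1(\Omega)}\le1$. If $s\le1/t_0$, the claim follows from $|\Omega|\le|\Omega|/(t_0s)$. So let $t:=1/s<t_0$. Fix a smooth $\sigma:\R\to[0,1]$ with $\sigma=0$ on $(-\infty,\frac12]$ and $\sigma=1$ on $[1,\infty)$. Then $\eta:=\sigma(d/t)$ belongs to $C^2_c(\Omega)$, equals $1$ outside $S_t$, and satisfies $|\nabla\eta|^2+|D^2\eta|\le Ct^{-2}\mathbf 1_{S_t}$.

The function $\eta^2w^2$ is admissible in \eqref{adj}, because $w\in W^{2,q}(\Omega)\subset C^1(\bar\Omega)$. Almost everywhere,
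\begin{align*}
A_\eps:D^2(\eta^2w^2)&=2\eta^2A_\eps\nabla w\cdot\nabla w+8\eta wA_\eps\nabla\eta\cdot\nabla w-2\eta^2wL_\eps w+w^2A_\eps:D^2(\eta^2)\\
&\ge\lambda\eta^2|\nabla w|^2-2|L_\eps w|-Ct^{-2}\mathbf 1_{S_t},
\end{align*}
where we used $|8\eta wA_\eps\nabla\eta\cdot\nabla w|\le\eta^2A_\eps\nabla w\cdot\nabla w+16w^2A_\eps\nabla\eta\cdot\nabla\eta$. Multiply by $r_\eps$ and integrate. The left-hand side contributes zero by \eqref{adj}. As $r$ lies between two positive constants, we obtain
\begin{align*}
\int_{\Omega\setminus S_t}|\nabla w|^2\le C\left(1+t^{-2}|S_t|\right)\le\frac Ct.
\end{align*}
Chebyshev's inequality now gives
\[
|\{|\nabla w|>s\}|\le|S_t|+\frac1{s^2}\int_{\Omega\setminus S_t}|\nabla w|^2\le Ct+\frac C{s^2t}=\frac{2C}s.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}\label{sec:thm}

Let $\eps\in(0,\eps_0)$ and define
\begin{align*}
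U:=u-2\eps z,\qquad\Phi:=v^{kl}_\eps\,\partial^2_{kl}U+2\eps\chi^{jkl}_\eps\,\partial^3_{jkl}u,\qquad w:=\frac{u^\eps-U}{\eps^2}-\Phi.
\end{align*}
By \eqref{reg}, these functions belong to $W^{2,q}(\Omega)$, and
\begin{align}\label{Phi}
\|\Phi\|_{L^\infty(\Omega)}+\eps\|\nabla\Phi\|_{L^\infty(\Omega)}\le C.
\end{align}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
\emph{Step 1: The remainder $w$ is bounded.}
For $\phi\in C^2(\T^n)$ and $g\in W^{2,q}(\Omega)$, the product rule reads
\begin{align*}
L_\eps(\eps^2\phi_\eps g)=-(A:D^2\phi)_\eps\,g-2\eps(A\nabla\phi)_\eps\cdot\nabla g+\eps^2\phi_\eps L_\eps g.
\end{align*}
Together with \eqref{v} and \eqref{chi}, it gives
\begin{align*}
L_\eps\left(U+\eps^2v^{kl}_\eps\partial^2_{kl}U\right)&=-\bar A:D^2U-2\eps b^{jkl}_\eps\partial^3_{jkl}U+\eps^2v^{kl}_\eps L_\eps\partial^2_{kl}U,\\
L_\eps\left(2\eps^3\chi^{jkl}_\eps\partial^3_{jkl}u\right)&=-2\eps h+2\eps b^{jkl}_\eps\partial^3_{jkl}u\\
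&\qquad-4\eps^2(A\nabla\chi^{jkl})_\eps\cdot\nabla\partial^3_{jkl}u+2\eps^3\chi^{jkl}_\eps L_\eps\partial^3_{jkl}u.
\end{align*}
Add the two identities, and use $-\bar A:D^2U=f+2\eps h$ and $u-U=2\eps z$. The terms of order $\eps$ cancel, leaving $L_\eps(U+\eps^2\Phi)=f+\eps^2R$ with
\begin{align*}
R:=4b^{jkl}_\eps\partial^3_{jkl}z+v^{kl}_\eps L_\eps\partial^2_{kl}U-4(A\nabla\chi^{jkl})_\eps\cdot\nabla\partial^3_{jkl}u+2\eps\chi^{jkl}_\eps L_\eps\partial^3_{jkl}u.
\end{align*}
This expression contains at most five derivatives of $u$ and four of $z$, with bounded coefficients, so $\|R\|_{L^q(\Omega)}\le C$ by \eqref{reg}. We have $L_\eps w=-R$ in $\Omega$ and $w=-\Phi$ on $\partial\Omega$. Applying \eqref{abp} to $\pm w$ and using \eqref{Phi}, we get
\begin{align}\label{w0}
\|w\|_{L^\infty(\Omega)}+\|L_\eps w\|_{L^q(\Omega)}\le C.
\end{align}

\emph{Step 2: The gradient of $w$ is $\calO(\eps^{-1})$.}
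The function $\psi:=u^\eps-U=\eps^2(w+\Phi)$ vanishes on $\partial\Omega$. It satisfies $|\psi|\le C\eps^2$ by \eqref{Phi} and \eqref{w0}, and $|L_\eps\psi|=|f+A_\eps:D^2U|\le C$ by \eqref{reg}. Lemma \ref{lip} gives $|\nabla\psi|\le C\eps$. Since $u^\eps-u=\psi-2\eps z$, this proves (ii), even for $p=\infty$. With \eqref{Phi} it also shows that, for some constant $C_1$,
\begin{align}\label{w1}
\|\nabla w\|_{L^\infty(\Omega)}\le C_1\eps^{-1}.
\end{align}

\emph{Step 3: Interpolation.}
By \eqref{w0} and Lemma \ref{weak}, we have $|\{|\nabla w|>s\}|\le C/s$ for all $s>0$. In view of \eqref{w1},
\begin{align}\label{cake}
\int_\Omega|\nabla w|^p=p\int_0^{C_1/\eps}s^{p-1}|\{|\nabla w|>s\}|\,ds\le\frac{Cp}{p-1}\left(\frac{C_1}{\eps}\right)^{p-1}.
\end{align}
Thus $\|w\|_{W^{1,p}(\Omega)}=\calO(\eps^{\frac1p-1})$. Finally,
\begin{align}\label{E}
E^\eps=\eps^2w+2\eps^3\left(\chi^{jkl}_\eps\partial^3_{jkl}u-v^{kl}_\eps\partial^2_{kl}z\right),
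\end{align}
and the last term is $\calO(\eps^2)$ in $W^{1,\infty}(\Omega)$ by \eqref{reg}. This proves (i).
\end{proof}

The first two bounds in Remark \ref{endpoints} follow from \eqref{w0}, \eqref{w1} and \eqref{E}. For the third, replace \eqref{cake} by $\int_\Omega|\nabla w|\le|\Omega|+C\int_1^{C_1/\eps}s^{-1}\,ds$ for small $\eps$.

\section{Optimality of the rate}\label{sec:opt}

Part (i) identifies the leading term of $\nabla u^\eps-\nabla u$. It remains to decide when this term vanishes.

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
Define a continuous function on $\bar\Omega\times\T^n$ by
\begin{align*}
G(x,y):=\nabla v^{kl}(y)\,\partial^2_{kl}u(x)-2\nabla z(x).
\end{align*}
By (i), the difference
\begin{align*}
\eps^{-1}(\nabla u^\eps-\nabla u)-G\left(\cdot,\frac{\cdot}{\eps}\right)=\eps^{-1}\nabla E^\eps+\eps v^{kl}_\eps\nabla\partial^2_{kl}u
\end{align*}
tends to zero in $L^p(\Omega)$. Cover $\Omega$ by the cubes $\eps(m+Y)$, $m\in\Z^n$. Those meeting $\partial\Omega$ have total volume $\calO(\eps)$, and on the others we freeze the first argument of the uniformly continuous function $G$. This gives
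\begin{align*}
\lim_{\eps\to0}\eps^{-p}\|\nabla u^\eps-\nabla u\|^p_{L^p(\Omega)}=\int_\Omega\int_Y|G(x,y)|^p\,dy\,dx.
\end{align*}
Suppose that the limit is zero, so that $G\equiv0$. Differentiating in $y$, contracting with $-A(y)$ and using \eqref{v}, we find
\begin{align}\label{deg}
(A(y)-\bar A):D^2u(x)=0\qquad\text{for all }x\in\Omega,\ y\in\T^n.
\end{align}
Then $L_\eps u=f$, and so $u^\eps=u$ for every $\eps>0$ by uniqueness.

Now let $A$ be nonconstant. Pick $y_0$ with $A(y_0)\ne\bar A$, a point $x_0\in\Omega$, and $u\in C_c^\infty(\Omega)$ with $D^2u(x_0)=A(y_0)-\bar A$. For $f:=-\bar A:D^2u$, this $u$ is the homogenized solution, and \eqref{deg} fails at $(x_0,y_0)$. Hence the limit is positive.
\end{proof}

\section{Extensions and concluding remarks}\label{sec:concl}

\subsection{Less regular domains}

Everything in Section \ref{sec:classical} except \eqref{reg} holds on bounded $C^2$ domains. Theorem \ref{main} is therefore valid on such domains whenever $u$ and $z$ have the regularity \eqref{reg}.

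\subsection{Nonzero boundary data}

In the proof of (i) and (ii), the boundary conditions serve only to obtain \eqref{reg} and to ensure that $u^\eps-U$ vanishes on $\partial\Omega$. Both estimates thus persist if $u^\eps$ and $u$ are prescribed the same boundary values, given by a function in $W^{5,q}(\Omega)$, while $z$ still solves \eqref{z}.

\subsection{Conclusion}

Periodicity entered the upper bounds in two places: through the correctors, and through the existence of an adjoint solution lying between two positive constants. Given these, the maximum principle, the interior $W^{2,q}$ estimate and the identity \eqref{adj} account for the rate $\eps^{1+\frac1p}$ on the full range $1<p<\infty$. The sharpness of the exponent $1+\frac1p$ itself is a separate matter, which is illustrated numerically in \cite{ST21} and is not treated here.

\end{document}
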